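# The white-noise Ray–Knight theorem by one covariance computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aïdékon, Hu and Shi showed that the local times of the μ-process, stopped at inverse local times or at hitting times, solve stochastic equations driven by one explicit white noise. We give a short proof of both parts of their theorem, for every $\mu>0$, using only textbook Itô calculus and the definition of Walsh's integral. The proof needs no independence theorem for the excursions above and below a level, no pathwise uniqueness theorem for perturbed Brownian motion, and no enlargement of filtration.

## 1. The theorem

Let $B$ be a standard Brownian motion, $(\mathcal F_t)$ its completed filtration and $\mathfrak L$ its local time at $0$. Fix $\mu>0$ and put
$$X_t=|B_t|-\mu\mathfrak L_t,\qquad I_t=\min_{s\le t}X_s,\qquad \beta_t=\int_0^t\operatorname{sgn}(B_s)\,dB_s .$$
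Let $L(t,x)$ be the jointly continuous local time of $X$, and let
$$\tau_a=\inf\{t:L(t,0)>a\},\qquad T_b=\inf\{t:X_t=b\}.$$
For $g\in L^2(\mathbb R_+\times\mathbb R)$ define
$$W_t(g)=\int_0^t g\big(L(s,X_s),X_s\big)\,d\beta_s,\qquad W(g)=W_\infty(g).$$

**Theorem** (Aïdékon–Hu–Shi [1, Theorem 1.2]). *$W$ is a white noise on $\mathbb R_+\times\mathbb R$, and the following hold almost surely.*

*(i) For all $a>0$ and $0\le h\le |I_{\tau_a}|$,*
$$L(\tau_a,-h)=a-2\int_{-h}^0W\big([0,L(\tau_a,x)],dx\big)+\Big(2-\frac2\mu\Big)h .$$

*(ii) For all $b<0$ and $0\le h\le|b|$,*
$$L(T_b,b+h)=2\int_b^{b+h}W\big([0,L(T_b,x)],dx\big)+\frac2\mu\,h .$$

The integrals have the same meaning as in [1]. For a closed half-line $J$, glue together the parts of the path that lie in $J$:
$$A_t=\int_0^t\mathbf 1_J(X_s)\,ds,\qquad \alpha_u=\inf\{t:A_t>u\},\qquad Y_u=X_{\alpha_u}.$$
Let $\mathcal E_J$ be the completed σ-field generated by $Y$. It increases with $J$, because gluing can be done in two stages.

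In (i), levels are read downwards from $0$ and we set $J_x=[x,\infty)$. In (ii), they are read upwards from $b$ and we set $J_x=(-\infty,x]$. The integrals are Walsh integrals in the *excursion filtration* $(\mathcal E_{J_x})$; passing to its right-continuous version does not change them. That they are well defined is part of what we prove.

As in [1], "for all $a$" and "for all $b$" refer to suitable versions of the integrals. Ours are continuous in $h$ and right-continuous in $a$ or $b$, which determines them up to one null set.

## 2. Previous work and what is new

For fixed $a$ or $b$, the laws of these local time processes were found by Carmona, Petit and Yor [2] and by Le Gall and Yor [8]. The equations are of the type studied by Dawson and Li [5]. The noise $W$ is due to [1].

Tanaka's formula gives (i) and (ii) at once, but with Itô integrals in time in place of Walsh integrals in space. The difficulty is to show that the two integrals agree. After decomposing the glued processes, [1] does this in three stages.

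1. The glued processes above and below a level are shown to be independent. This uses Knight's theorem and the pathwise uniqueness theorems of Chaumont–Doney [3] and Davis [4]. Other proofs of this independence are in [11, 17].
2. The filtration of each glued process is enlarged by the whole of the other, following Jeulin [6].
3. The integrand is approximated by simple functions. The error on each slab of levels is rewritten in two different time scales, to show that the errors are martingale differences.

I know of no other proof of the full theorem. Two later papers treat related models with similar machinery. Li, Li and Zhang [9] treat Lévy forests, using the independence of the σ-fields above and below a level and time-changed noises on both sides. Wang [16] treats the Bass–Burdzy flow, following the enlargement method of [1].

**What is new is the proof, which removes all three stages.** In their place are two short arguments.

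- A single excursion outside $J$ gives no information about $\mathcal E_J$. Hence Itô integrals carried by such excursions are orthogonal to $\mathcal E_J$ (Lemma 2).
- Itô's product formula then gives the covariance of the Itô integral with *one* elementary Walsh integral. Covariance is linear, so this identifies the two integrals, and there are no approximation errors to analyse (Step 3).

Parts (i) and (ii) are proved together.

Several ingredients are old. The use of Tanaka's formula and the time change in Lemma 1 are as in [1], and are reproved here. The excursion filtration is due to Walsh [14]. For Brownian motion, orthogonality of the kind in Lemma 2 belongs to the classical theory of that filtration; see McGill [10] and Rogers–Walsh [13]. Characterising a stochastic integral by its covariances is the idea of Kunita and Watanabe [7].

## 3. Standard facts

Besides Tanaka's formula, the occupation formula and the strong Markov property, we use three textbook results from [12].

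- **Time change** (V.1.5, V.1.6). Let $M$ be a continuous local martingale with $M_0=0$ and $\langle M\rangle_\infty=\infty$, and let $\alpha$ be the right-continuous inverse of $\langle M\rangle$. Then $\gamma=M\circ\alpha$ is an $(\mathcal F_{\alpha_u})$-Brownian motion. For bounded progressive $H$, we have $\int_0^tH\,dM=\int_0^{\langle M\rangle_t}H_{\alpha_u}\,d\gamma_u$.
- **Skorokhod's lemma** (VI.2.1). Let $w,k$ be continuous and vanish at $0$, with $w+k\ge0$. If $k$ is nondecreasing and grows only when $w+k=0$, then $k_u=-\min_{[0,u]}w$.
- **Itô's representation** (V.3.4). Every square-integrable $(\mathcal F_t)$-martingale is a constant plus a stochastic integral against $B$.

Put $c=1-1/\mu$. Since $|B|=\beta+\mathfrak L$ and $I=-\mu\mathfrak L$, we have $X=\beta+cI$.

Let $J$ be a closed half-line with endpoint $x$, and let $p(z)$ be the point of $J$ nearest to $z$. The measure $dI$ is carried by $\{X=I\}$, so $\int_0^t\mathbf 1_J(X_s)\,dI_s=p(I_t)-p(0)$. Neither $ds$ nor $dI_s$ charges $\{s:X_s=x\}$. Tanaka's formula therefore reads
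$$p(X_t)-p(0)=M_t+c\big(p(I_t)-p(0)\big)\pm\tfrac12L(t,x),\qquad M_t:=\int_0^t\mathbf 1_J(X_s)\,d\beta_s, \tag{1}$$
with $+$ for $J=[x,\infty)$ and $-$ for $J=(-\infty,x]$.

The occupation formula [12, VI.1.15], with the substitution $\ell=L(s,y)$, gives for Borel $g\ge0$ and all $t\le\infty$
$$\int_0^t g\big(L(s,X_s),X_s\big)\,ds=\int_{\mathbb R}dy\int_0^{L(t,y)}g(\ell,y)\,d\ell . \tag{2}$$

Finally, we recall why $X$ is recurrent. Clearly $\inf X=-\infty$. By scaling, $P(X_t>0)$ is a positive constant for $t>0$. So $\sup X>0$ a.s. by Blumenthal's law, and $\sup X=\infty$ by scaling again.

It follows that $L(\infty,x)=\infty$ a.s. for each $x$. Otherwise (1) for $J=[x,\infty)$ would make $M$ bounded below, hence convergent, and then $X$ would be bounded above. In particular $A_\infty=\infty$ for every $J$.

## 4. Two lemmas

Fix a closed half-line $J$ with endpoint $x$.

**Lemma 1 (inside $J$).** *Let $T\le\infty$ be a random time such that $A_T$ is $\mathcal E_J$-measurable. Then the following are $\mathcal E_J$-measurable:*

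- *$L(T,y)$, for $y\in J$;*
- *$\int_0^Tg(L(s,X_s),X_s)\,d\beta_s$, for bounded Borel $g$ vanishing outside $\mathbb R_+\times J$, provided $T<\infty$ or $g\in L^2$.*

*Proof.* On an interval where $A=\langle M\rangle$ is constant, $X$ spends no time in $J$. So $M$ is constant there, and by continuity so are $p(X)$ and $L(\cdot,y)$ for $y\in J$. These processes are therefore continuous functions of $A$:
$$p(X_t)=Y_{A_t},\qquad L(t,y)=\lambda(A_t,y)\quad(y\in J),\qquad M_t=\gamma_{A_t}. \tag{3}$$
Here $\gamma=M\circ\alpha$ is a Brownian motion, and $\lambda(u,\cdot)=L(\alpha_u,\cdot)$ is the continuous occupation density on $J$ of $Y|_{[0,u]}$. Since $p$ is nondecreasing, (1) becomes
$$Y_u-Y_0=\gamma_u+c\Big(\min_{[0,u]}Y-Y_0\Big)\pm\tfrac12\lambda(u,x). \tag{4}$$
Thus $\lambda$ and $\gamma$ are adapted to the filtration of $Y$, which is contained in $(\mathcal F_{\alpha_u})$. The Itô integral
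$$G_u=\int_0^u g\big(\lambda(v,Y_v),Y_v\big)\,d\gamma_v$$
can therefore be computed in the filtration of $Y$, and is $\mathcal E_J$-measurable. By (3) and the time-change formula, the two variables in the statement are $\lambda(A_T,y)$ and $G_{A_T}$. ∎

Say that a local martingale $U=\int_0^\cdot H\,d\beta$ *lives off $J$* if $H_s=0$ whenever $X_s\in J$.

**Lemma 2 (outside $J$).** *If $U$ lives off $J$ and $E\sup_t|U_t|<\infty$, then $E[U_\infty\mid\mathcal E_J]=0$.*

*Proof.* Let $\xi$ be bounded and $\mathcal E_J$-measurable, and write
$$\xi_t=E[\xi\mid\mathcal F_t]=E\xi+\int_0^tK_s\,dB_s .$$
It suffices to show that $K_s=0$ for almost every $s$ with $X_s\notin J$. Indeed, the bracket of $(\xi_t)$ and $U$ then vanishes. So $\xi_tU_t$ is a local martingale with integrable supremum, and $E[\xi U_\infty]=0$.

Fix $t\ge 0$ and let $\rho=\inf\{s\ge t:X_s\in J\}$, which is finite. Work on the event $\{X_t\notin J\}\in\mathcal F_t$, where $X_\rho=x$ and $A_\rho=A_t$. The path $Y$ consists of two pieces. The first is $Y|_{[0,A_t]}$, which is $\mathcal F_t$-measurable by (3). The second is $Y'=Y_{A_t+\cdot}$, which is obtained by gluing $X_{\rho+\cdot}$.

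We claim that the conditional law of $Y'$ given $\mathcal F_\rho$ is $\mathcal F_t$-measurable.

- *Case $J=(-\infty,x]$.* The pair $(X,I)$ is strong Markov, being an invertible linear image of $(|B|,\mathfrak L)$. Its value at time $\rho$ is $(x,\,I_t\wedge x)$, which is $\mathcal F_t$-measurable.
- *Case $J=[x,\infty)$.* Here $I_t<x$, so the minimum in (4) equals $x$ from time $A_t$ on. By (4) and Skorokhod's lemma, $Y'_u=x+\gamma'_u-\min_{[0,u]}\gamma'$, where $\gamma'=\gamma_{A_t+\cdot}-\gamma_{A_t}$. The time-change theorem, applied to $M_{\rho+\cdot}-M_\rho$ in the filtration $(\mathcal F_{\rho+s})$, shows that $\gamma'$ is a Brownian motion independent of $\mathcal F_\rho$.

This proves the claim. Hence on $\{X_t\notin J\}$ the variable $\xi_\rho=E[\xi\mid\mathcal F_\rho]$ is $\mathcal F_t$-measurable, and so equals $\xi_t$. On the complementary event, $\rho=t$. Therefore
$$E\int_t^\rho K_s^2\,ds=E\big[(\xi_\rho-\xi_t)^2\big]=0 .$$
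As $t$ runs over the nonnegative rationals, the intervals $[t,\rho]$ cover $\{s:X_s\notin J\}$. ∎

## 5. Proof of the theorem

### Step 1. The equations hold with Itô integrals

For $x\le y\le0$, let
$$N_t(x,y)=\int_0^t\mathbf 1_{[x,y]}(X_s)\,d\beta_s,\qquad q(z)=(z\vee x)-(z\vee y).$$
Subtracting (1) for $[y,\infty)$ from (1) for $[x,\infty)$ gives
$$L(t,y)-L(t,x)=2N_t(x,y)-2q(X_t)+2c\,q(I_t). \tag{5}$$
All terms other than $N$ are continuous in $(t,x,y)$. We choose the jointly continuous version of $N$, for which (5) holds identically outside one null set.

We have $X_{\tau_a}=0$ and $L(\tau_a,0)=a$. We also have $X_{T_b}=I_{T_b}=b$, and $L(T_b,b)=0$ because $L(T_b,\cdot)$ is continuous and vanishes below $b$. So, almost surely, for all $a>0$ and $b<0$,
$$L(\tau_a,-h)=a-2N_{\tau_a}(-h,0)+\Big(2-\frac2\mu\Big)\big(h\wedge|I_{\tau_a}|\big),\qquad h\ge0,$$
$$L(T_b,b+h)=2N_{T_b}(b,b+h)+\frac2\mu\,h,\qquad 0\le h\le|b| .$$

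The two $N$-terms are continuous in $h$ and right-continuous in $a$ and $b$ respectively. It remains to show that they are versions of the Walsh integrals. So fix the parameters and set

| | $T$ | $S$ | $J_x$, for $x\in S$ |
|---|---|---|---|
| (i) | $\tau_a$ | $[-h,0]$ | $[x,\infty)$ |
| (ii) | $T_b$ | $[b,b+h]$ | $(-\infty,x]$ |

In both cases put
$$N=\int_0^T\mathbf 1_S(X_s)\,d\beta_s,\qquad D=\{(\ell,y):y\in S,\ 0\le\ell\le L(T,y)\}.$$
We must show that the Walsh integral $\mathbf 1_D\cdot W$ exists and equals $N$ almost surely. For subsets of the plane, $|\cdot|$ denotes area.

### Step 2. The Walsh integral exists

*The noise.* By (2) and $L(\infty,\cdot)=\infty$, the martingale $W_t(g)$ has deterministic total bracket $\iint g^2$. So
$$U_t=\exp\big(iW_t(g)+\tfrac12\langle W(g)\rangle_t\big)-1$$
is a bounded martingale, and $E\,e^{iW(g)}=e^{-\frac12\iint g^2}$. As $W$ is linear in $g$, it is a white noise.

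If $g$ vanishes on $\mathbb R_+\times J$, the real and imaginary parts of $U$ live off $J$. Lemma 2 then gives $E[e^{iW(g)}\mid\mathcal E_J]=e^{-\frac12\iint g^2}$. So the noise at levels outside $J$ is independent of $\mathcal E_J$. The noise at levels in $J$ is $\mathcal E_J$-measurable, by Lemma 1 at time $\infty$.

Thus $W$ is a white noise in the filtration $(\mathcal E_{J_x})$, and Walsh's construction [15, Chapter 2] applies. We recall it. An *elementary* function is
$$f=\xi\,\mathbf 1_R,\qquad R=C\times(J_y\setminus J_x), \tag{6}$$
where $x,y\in S$, the Borel set $C\subset\mathbb R_+$ has finite measure, and $\xi$ is bounded and $\mathcal E_{J_x}$-measurable. Its integral is $f\cdot W=\xi\,W(\mathbf 1_R)$. Elementary functions span a dense subspace of the space $\mathscr L^2$ of predictable functions on $\mathbb R_+\times S$ with $\|f\|^2=E\iint f^2<\infty$. The integral extends to a linear isometry from $\mathscr L^2$ into $L^2(P)$.

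*The integrand.* Let $x\in S$ and $J=J_x$. By (3),
$$A_T=\inf\{u:\lambda(u,0)>a\}\ \text{ in case (i)},\qquad A_T=\inf\{u:Y_u=b\}\ \text{ in case (ii)}.$$
So Lemma 1 applies to $T$. The continuous process $x\mapsto L(T,x)$ is therefore adapted, and $\mathbf 1_D$ is predictable.

Next take expectations in (5) at time $T\wedge n$, between a level $z\in S$ and the starting level ($0$ or $b$). The local time at the starting level is at most $a$ in case (i) and is $0$ in case (ii). The Itô integral has mean zero, and $|q|\le h$. So $E\,L(T\wedge n,z)$ is bounded uniformly in $n$ and $z$, which gives $E|D|<\infty$.

Hence $\mathbf 1_D\in\mathscr L^2$. By Itô's isometry, (2) and Walsh's isometry,
$$E[N^2]=E|D|=E\big[(\mathbf 1_D\cdot W)^2\big]. \tag{7}$$

### Step 3. The covariance

We claim that
$$E\big[N\,(f\cdot W)\big]=E\iint_Df\qquad\text{for all }f\in\mathscr L^2. \tag{8}$$
Both sides are linear and continuous in $f$, so we may take $f=\xi\mathbf 1_R$ as in (6). Put $J=J_x$ and $V_t=W_t(\mathbf 1_R)$. Split $N=N'+N''_\infty$, where
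$$N'=\int_0^T\mathbf 1_{S\cap J}(X_s)\,d\beta_s,\qquad N''_t=\int_0^{t\wedge T}\mathbf 1_{S\setminus J}(X_s)\,d\beta_s .$$
The martingales $V$ and $N''$ are bounded in $L^2$ and live off $J$.

The variable $\xi N'$ is square-integrable, and it is $\mathcal E_J$-measurable by Lemma 1. Lemma 2, applied to $V$, gives
$$E[\xi N'V_\infty]=0 .$$

By Itô's product formula,
$$N''V-\langle N'',V\rangle=\int N''\,dV+\int V\,dN''$$
also lives off $J$. By (2), the bracket increases to
$$\langle N'',V\rangle_\infty=\int_0^T\mathbf 1_R\big(L(s,X_s),X_s\big)\,ds=|R\cap D|\le|R|.$$
Together with Doob's inequality, this shows that $N''V-\langle N'',V\rangle$ has integrable supremum. Lemma 2 now gives
$$E[\xi N''_\infty V_\infty]=E\big[\xi\,|R\cap D|\big].$$
Adding the two expectations proves (8).

Finally, take $f=\mathbf 1_D$ in (8) and use (7):
$$E\big[(N-\mathbf 1_D\cdot W)^2\big]=E|D|-2E|D|+E|D|=0 .$$
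With Step 1, this proves (i) and (ii). ∎

**Remark.** The independence used as an input in [1] is a by-product here. Let $J$ and $J'$ be the two closed half-lines with endpoint $x$, and let $\xi$ and $\xi'$ be bounded and measurable for $\mathcal E_J$ and $\mathcal E_{J'}$ respectively. By the proof of Lemma 2, their Itô integrands satisfy $KK'=0$ almost everywhere. Hence $E[\xi\xi']=E\xi\,E\xi'$.

## References

1. E. Aïdékon, Y. Hu, Z. Shi, *An infinite-dimensional representation of the Ray–Knight theorems*, Sci. China Math. (2024); arXiv:2012.01761. Numbering follows the arXiv version.
2. P. Carmona, F. Petit, M. Yor, *Some extensions of the arc sine law as partial consequences of the scaling property of Brownian motion*, Probab. Theory Related Fields 100 (1994).
3. L. Chaumont, R. A. Doney, *Pathwise uniqueness for perturbed versions of Brownian motion and reflected Brownian motion*, Probab. Theory Related Fields 113 (1999).
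4. B. Davis, *Brownian motion and random walk perturbed at extrema*, Probab. Theory Related Fields 113 (1999).
5. D. A. Dawson, Z. Li, *Stochastic equations, flows and measure-valued processes*, Ann. Probab. 40 (2012).
6. T. Jeulin, *Application de la théorie du grossissement à l'étude des temps locaux browniens*, Lecture Notes in Math. 1118, Springer, 1985.
7. H. Kunita, S. Watanabe, *On square integrable martingales*, Nagoya Math. J. 30 (1967).
8. J.-F. Le Gall, M. Yor, *Excursions browniennes et carrés de processus de Bessel*, C. R. Acad. Sci. Paris Sér. I 303 (1986).
9. P.-S. Li, Z. Li, W. Zhang, *Stochastic integral representations for the Ray–Knight theorem of the Lévy forest*, arXiv:2512.06884 (2025).
10. P. McGill, *Integral representation of martingales in the Brownian excursion filtration*, Séminaire de Probabilités XX (1986), 465–502.
11. M. Perman, W. Werner, *Perturbed Brownian motions*, Probab. Theory Related Fields 108 (1997).
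12. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
13. L. C. G. Rogers, J. B. Walsh, *Local time and stochastic area integrals*, Ann. Probab. 19 (1991), 457–482.
14. J. B. Walsh, *Excursions and local time*, Astérisque 52–53 (1978), 159–192.
15. J. B. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986.
16. C. Wang, *An infinite-dimensional representation of Ray–Knight theorems for the Bass–Burdzy flow*, arXiv:2610.13561 (2026).
17. W. Werner, *Some remarks on perturbed reflecting Brownian motion*, Séminaire de Probabilités XXIX (1995).
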